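\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}^2}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Harmonic curvature and the Cotton tensor]
{Harmonic curvature and the Cotton tensor of warped products over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derdzinski and Piccione showed that nontrivial warped products with harmonic
curvature over surfaces fall into two classes, and that both classes contain
compact examples. We derive their dichotomy from a factorization of the Cotton
tensor, which exhibits the two classes as the vanishing and the nonvanishing of
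one constant of integration. Their examples of the second kind are recovered
from a second-order system with a triangular linearization. The same system
yields irreducible examples over the torus, a case they left open.
\end{abstract}

\maketitle

\section*{Introduction}

A Riemannian metric has \emph{harmonic curvature} when its curvature tensor is
divergence-free or, equivalently, its Ricci tensor satisfies the Codazzi
equation \cite[Sect.~16.33]{besse}. Warped products are a principal source of
compact examples that are not Einstein, conformally flat or locally reducible.

Consider a warped product $h+\phi^2\eta$ with a two-dimensional base $(M,h)$, a
fibre $(\varPi,\eta)$ of dimension $p\ge2$, and a nonconstant warping function
$\phi$. Let $K$ be the Gaussian curvature of $g=\phi^{-2}h$. Harmonic curvature
forces $\eta$ to be Einstein, with some Einstein constant $\ve$, and we then set
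$\omega=(p-1)K+\ve$. The main theorem of Derdzinski and Piccione
\cite[Theorem~3.1]{dp} says that, for such a fibre, the curvature is harmonic
precisely when the scalar curvature is constant and
\begin{equation}\label{dch}
\begin{array}{l}
\text{either $\omega$ vanishes identically, or $\omega$ has no zeros}\\
\text{and $\phi$ is a constant multiple of $|\omega|^{1/(1-p)}$.}
\end{array}
\end{equation}
They also show that $\ve>0$ if $M$ is compact, and construct compact examples
of both kinds. The purpose of this paper is to give a simpler proof of the
theorem and of these complements.

The argument in \cite{dp} starts from a separately proved criterion for harmonic
curvature of warped products \cite[Lemma~1.2]{dp20}. A lemma involving the
complex structure of $M$ turns the criterion into two third-order equations in
$h$ and $\phi$. Condition (\ref{dch}) emerges after one elimination, a conformal
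rewriting of the system, and a second elimination. We replace all of these steps
by one identity: for an Einstein fibre,
\begin{equation}\label{key}
\text{the Cotton tensor of $h+\phi^2\eta$ equals}\quad
\frac{(dK+\omega\,d\log\phi)\wedge(pg-\eta)}{p(p+1)}.
\end{equation}
Hence \emph{the Cotton tensor vanishes if and only if $\phi^{p-1}\omega$ is
constant}, which is (\ref{dch}). The whole proof consists of
Lemma~\ref{conf} and Section~\ref{pd}, and uses only textbook curvature formulae.

The examples with nonconstant $K$ are obtained in \cite[Sections 7--12]{dp} from
a fourth-order equation, after an analysis of the admissible parameters. Their
branches are told apart using a uniqueness theorem with a long proof
\cite[Theorem~3.2]{dp}. In Section~\ref{nc} we keep $\phi$ as an independent
unknown. The resulting second-order system has a triangular linearization, and a
Rayleigh quotient of $K$ separates the branches. Flat metrics are allowed as
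starting points, and so \emph{the second case of\/ {\rm(\ref{dch})} occurs over
the torus, in every fibre dimension $p\ge2$, with irreducible total spaces}.
This answers a question raised in the Introduction of \cite{dp}. The auxiliary
uniqueness theorem, and the multiplicity results quoted in
\cite[Section~14]{dp}, are neither used nor reproved here.

Several ideas below are borrowed. The conformal transformation law of the Cotton
tensor is classical, cf.\ \cite[Chapter~16]{besse}. The conformal description of
the case $p=2$ is due to Derdzinski \cite{d88}, and is the closest precedent for
(\ref{key}). Hor\'acio \cite{horacio} applies the same law to multiply warped
products over intervals, and the Weyl tensor of warped products over surfaces,
with fibres of constant curvature, is described in \cite{deszcz}. The positivity
arguments of Section~\ref{pp} are those of \cite[Theorem~1.4]{dp20} and
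\cite[Section~6]{dp}, adapted to our variables. Bifurcation from a
constant-curvature metric, the symmetry group on the sphere, and the use of
\cite{swy} are taken from \cite{dp}. The minimization in Section~\ref{cc} is
Yamabe's \cite{yamabe}.

\section{Notations and preliminaries}\label{pr}

Manifolds are connected and without boundary, and all objects are smooth unless
a function space is specified. We use the Laplacian
$\Delta=\mathrm{tr}\,\nabla d$. For a $1$-form $\xi$ and a symmetric $2$-tensor
$b$ on a manifold with a metric $G$, put
\begin{align*}
(\xi\wedge b)(X,Y,Z)&=\xi(X)\,b(Y,Z)-\xi(Y)\,b(X,Z),\\
(db)(X,Y,Z)&=(\nabla_{\!X}b)(Y,Z)-(\nabla_{\!Y}b)(X,Z).
\end{align*}
Thus $d(fb)=df\wedge b+f\,db$ for functions $f$. In dimension $p+2\ge3$, the
\emph{Schouten tensor} $S$ is defined by
\[
pS=\Ric-\frac{\scal}{2(p+1)}\,G,
\]
where $\scal$ is the scalar curvature, and $dS$ is the \emph{Cotton tensor}.
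Contracting the equation $d\,\Ric=0$ and using the Bianchi identity one gets
$d\scal=0$. Therefore
\begin{equation}\label{hrm}
\text{$G$ has harmonic curvature if and only if $\scal$ is constant and $dS=0$.}
\end{equation}

Let bars refer to the metric $\bar G=e^{2u}G$, and write $v=\nabla u$,
$H=\nabla du$ and $Q=|du|^2$, so that $dQ=2H(v,\cdot)$. By
\cite[Theorem~1.159]{besse},
\begin{align}
\bar\nabla_{\!X}Y&=\nabla_{\!X}Y+du(X)Y+du(Y)X-G(X,Y)v,\label{con}\\
\bar S&=S-H+du\otimes du-QG/2,\label{sch}\\
e^{2u}\,\bar\scal&=\scal-(p+1)(2\Delta u+pQ).\label{sca}
\end{align}
The classical transformation law of the Cotton tensor takes the following form.

\begin{lemma}\label{conf}
One has $\bar d\bar S=dS-du\wedge S-S(v,\cdot)\wedge G-dH$.
\end{lemma}

\begin{proof}
By (\ref{con}), $\bar db=db-du\wedge b-b(v,\cdot)\wedge G$ for every symmetric
$b$. Apply this to the four terms of (\ref{sch}). The last three give
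\begin{align*}
\bar d(-H)&=-dH+du\wedge H+dQ\wedge G/2,\\
\bar d(du\otimes du)&=-du\wedge H-Q\,du\wedge G,\\
\bar d(-QG/2)&=-dQ\wedge G/2+Q\,du\wedge G,
\end{align*}
which add up to $-dH$.
\end{proof}

\section{Warped products with two-dimensional bases}\label{wt}

From now on $(M,g)$ is a Riemannian surface with Gaussian curvature $K$, and
$(\varPi,\eta)$ is a Riemannian manifold of dimension $p\ge1$. Given a
\emph{nonconstant} function $\phi=e^u$ on $M$, we study the warped-product metric
\[
\bar G=\phi^2(g+\eta)=h+\phi^2\eta\quad\text{on }M\times\varPi,
\qquad\text{where }h=\phi^2g.
\]
The first theorem is \cite[Theorem~3.1]{dp}, with the Einstein condition moved
from the hypotheses to the characterization. No compactness is assumed.

\begin{theorem}\label{dich}
Let $p\ge2$. Then $\bar G$ has harmonic curvature if and only if $\eta$ is
Einstein, with some Einstein constant $\ve$, the equation
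\begin{equation}\label{csc}
2K+p\ve-(p+1)(2\Delta u+p|du|^2)=\mu e^{2u}
\end{equation}
holds for a constant $\mu$, and one of the following is true.
\begin{enumerate}
\item[(a)] $K=-\ve/(p-1)$ everywhere.
\item[(b)] $K$ is nonconstant, $(p-1)K+\ve$ has no zeros, and $\phi$ is a
positive constant multiple of $|(p-1)K+\ve|^{1/(1-p)}$.
\end{enumerate}
In both cases $\mu$ is the scalar curvature of $\bar G$.
\end{theorem}

\begin{remark}\label{forms}
For $p\ge2$, the alternative ``(a) or (b)'' amounts to
\begin{equation}\label{gam}
\text{constancy of }\ \gamma=\phi^{p-1}\omega,\quad\text{where }\omega=(p-1)K+\ve,
\end{equation}
with $\gamma=0$ in case (a) and $\gamma\ne0$ in case (b). This is clear, since
$\phi$ is nonconstant and $M$ is connected. In terms of $\tau=1/\phi$, equation
(\ref{csc}) assumes the form used in \cite{dp}:
\[
(2K+p\ve)\tau^2+2(p+1)\tau\Delta\tau-(p+1)(p+2)|d\tau|^2=\mu.
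\]
The function $f=\phi^{p/2}$ has $4\Delta f=p(2\Delta u+p|du|^2)f$. Given
(\ref{gam}), equation (\ref{csc}) is thus also equivalent to the Yamabe-type
equation
\begin{equation}\label{yam}
\begin{gathered}
\Delta f=af-cf^{1+4/p}+rf^{-1+2/p},\\
a=\frac{p(p-2)\ve}{4(p-1)},\qquad c=\frac{p\mu}{4(p+1)},\qquad
r=\frac{p\gamma}{2(p^2-1)}.
\end{gathered}
\end{equation}
\end{remark}

\begin{theorem}\label{posi}
If $M$ is compact and $\bar G$ has harmonic curvature, then $p\ge2$, and the
constants $\ve,\mu$ are positive. In particular, $K<0$ in case {\rm(a)}.
\end{theorem}

We say that $g$ \emph{realizes} (a) or (b), for a given $p$, if that condition
and (\ref{csc}) hold for some nonconstant $\phi$ and some constants $\ve,\mu$.
Fibres of constant curvature exist for every $\ve$, so that $\ve>0$ when $M$ is
compact. Any compact $p$-dimensional Einstein manifold of positive scalar
curvature, suitably rescaled, can then serve as the fibre.

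\begin{theorem}\label{exis}
Let $p\ge2$.
\begin{enumerate}
\item[(i)] On each of $S^2$, $\RP$ and $T^2$, case {\rm(b)} is realized by
metrics of uncountably many homothety types.
\item[(ii)] The Teichm\"uller space of any closed orientable surface of genus
greater than $1$ has a nonempty open subset $\mathcal U$, independent of $p$,
such that every conformal class in $\mathcal U$ contains metrics of uncountably
many homothety types realizing {\rm(b)}.
\item[(iii)] If $p\ge3$, the hyperbolic metric of every class in $\mathcal U$
realizes {\rm(a)}.
\end{enumerate}
\end{theorem}

The restriction in (iii) is necessary. For $p=2$, case (a) of (\ref{yam}) reads
$\Delta f=-cf^3$, which has no nonconstant positive solution on a closed surface.

\section{Proof of Theorem~\ref{dich}}\label{pd}

For the moment we allow any $p\ge1$. Let $G=g+\eta$, and write the Ricci tensor
of $\eta$ as $\ve\eta+E$, with a function $\ve$ on $\varPi$ and a trace-free
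tensor $E$. Then $G$ has $\Ric=Kg+\ve\eta+E$ and $\scal=2K+p\ve$. By
(\ref{sca}), the condition $\bar\scal=\mu$ is exactly (\ref{csc}). If it holds
with a constant $\mu$, then $\ve$ is constant, as all other terms of (\ref{csc})
are functions on $M$. In view of (\ref{hrm}), it remains to decide when
$\bar d\bar S=0$, assuming $\ve$ to be constant.

The Schouten tensor of $G$ is $S=\alpha g+\beta\eta+E/p$, where
\[
\alpha=\frac{2K-\ve}{2(p+1)},\qquad\beta=\frac{(p+2)\ve-2K}{2p(p+1)}.
\]
The tensors $g,\eta$ are $G$-parallel, $S(v,\cdot)=\alpha\,du$, and the Ricci
identity on the surface $M$ reads $dH=-K\,du\wedge g$. Lemma~\ref{conf} thus
gives
\[
\bar d\bar S=[d\alpha+(K-2\alpha)du]\wedge g
+[d\beta-(\alpha+\beta)du]\wedge\eta+(dE-du\wedge E)/p.
\]
Since $K-2\alpha=p(\alpha+\beta)=\omega/(p+1)$ and
$d\alpha=-p\,d\beta=dK/(p+1)$, this becomes
\begin{equation}\label{cot}
p\,\bar d\bar S=\frac{\xi\wedge(pg-\eta)}{p+1}+dE-du\wedge E,
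\qquad\text{where }\xi=dK+\omega\,du.
\end{equation}
For $E=0$ this is (\ref{key}).

Evaluate (\ref{cot}) on $(X,V,W)$, with $X$ tangent to $M$ and $V,W$ tangent to
$\varPi$. The term $dE$, being pulled back from $\varPi$, contributes nothing,
and the result is
\[
-\xi(X)\,\eta(V,W)/(p+1)-du(X)\,E(V,W).
\]
If $\bar d\bar S=0$, the trace and the trace-free part in $V,W$ give $\xi=0$ and
$du\otimes E=0$. Hence $E=0$, since $u$ is nonconstant. The converse is obvious
from (\ref{cot}). Thus, for every $p\ge1$,
\begin{equation}\label{crt}
\begin{array}{l}
\text{$\bar G$ has harmonic curvature if and only if $\eta$ is Einstein,}\\
\text{(\ref{csc}) holds with a constant $\mu$, and $dK=-\omega\,du$.}
\end{array}
\end{equation}
Finally, $d(\phi^{p-1}\omega)=(p-1)\phi^{p-1}\xi$. For $p\ge2$, the last
condition in (\ref{crt}) is therefore (\ref{gam}), which proves
Theorem~\ref{dich}.

\section{Proof of Theorem~\ref{posi}}\label{pp}

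We work on $(M,g)$, using (\ref{crt}) with $p\ge1$. For $P=\Delta u+pQ/2$,
equation (\ref{csc}) states that $2(p+1)P=2K+p\ve-\mu e^{2u}$. Differentiating,
we get $(p+1)\,dP=-(\omega+\mu e^{2u})\,du$, that is, $dP=(2P-K-\ve)\,du$.
Bochner's formula $\Delta Q/2=|H|^2+\langle d\Delta u,du\rangle+KQ$ now reads
\[
\Delta Q/2=|H|^2-p\langle dQ,du\rangle/2+(2\Delta u+pQ-\ve)Q.
\]
The tensor $T=H-du\otimes du+Qg$ has
$|T|^2=|H|^2-\langle dQ,du\rangle+2Q\Delta u+Q^2$, and so
\[
\mathrm{div}(\phi^{p-2}\nabla Q)=2\phi^{p-2}\bigl[\,|T|^2+(p-1)Q^2-\ve Q\,\bigr].
\]
If $\ve\le0$, integration gives $T=0$. Then
$\Delta\phi=\phi\,\mathrm{tr}\,T=0$, although $\phi$ is nonconstant. Hence
$\ve>0$, which also excludes one-dimensional fibres.

Thus $a\ge0$ in (\ref{yam}). Suppose that $c\le0$. If $r\ge0$, then $f$ is
subharmonic, and hence constant. If $r<0$, then $(\Delta f)/f$ is a strictly
increasing function of $f$, nonpositive at the maximum of $f$ and nonnegative at
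its minimum, so that $f$ is again constant. Consequently $c>0$, that is,
$\mu>0$.

\section{Nonconstant Gaussian curvature}\label{nc}

We use the smooth case of the theorem of Crandall and Rabinowitz
\cite[Theorem~1.7]{cr}, and recall its short proof.

\begin{lemma}\label{crra}
Let $L:\R\times\mathcal V\to\mathcal W$ be a smooth mapping, for Banach spaces
$\mathcal V,\mathcal W$, with $L(\ve,0)=0$ for all $\ve$. Denote by
$\varPhi_\ve$ the differential of $L(\ve,\cdot)$ at $0$. Suppose that, at
$\ve=\ve_0$, the kernel of $\varPhi_\ve$ is a line $\R w$, and its image has
codimension one and does not contain $(d\varPhi_\ve/d\ve)w$. Then $L^{-1}(0)$
contains a smooth curve $(\ve_\sigma,w_\sigma)$, defined for $\sigma$ near $0$,
passing through $(\ve_0,0)$ at $\sigma=0$, with $w_\sigma=\sigma w+o(\sigma)$.
\end{lemma}

\begin{proof}
Let $z$ range over a closed complement of $\R w$. The mapping
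$\sigma^{-1}L(\ve,\sigma(w+z))$ extends smoothly to $\sigma=0$, where it equals
$\varPhi_\ve(w+z)$. It vanishes at $(\sigma,\ve,z)=(0,\ve_0,0)$, and its
differential in $(\ve,z)$ is an isomorphism there. Now apply the implicit
function theorem.
\end{proof}

Fix a closed surface $(M,\hat g)$ of constant curvature $\hat K$, with Laplacian
$\hat\Delta$, a compact group $\varGamma$ of isometries, an integer $p\ge2$ and
a number $\lambda>0$. Assume that
\begin{enumerate}
\item[(A)] the $\varGamma$-invariant solutions of $\hat\Delta\psi=-\lambda\psi$
form a line $\R\psi$,
\item[(B)] every $\varGamma$-invariant solution of $\hat\Delta x=-2\hat Kx$ is
constant,
\item[(C)] the number $\gamma_0=\lambda+(p-2)\hat K$ is nonzero.
\end{enumerate}
Condition (B) is automatic if $\hat K\le0$, and (C) is automatic if $\hat K\ge0$.

\begin{lemma}\label{brch}
There is a curve of metrics $g_\sigma$ conformal to $g_0=\hat g$, continuous in
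the $C^2$ topology, such that $g_\sigma$ realizes {\rm(b)} for all small
$\sigma\ne0$. The warping functions and Gaussian curvatures satisfy, in $C^2$,
\begin{equation}\label{exp}
\phi_\sigma=1+\sigma\psi+o(\sigma),\qquad
K_\sigma=\kappa_\sigma-\sigma\gamma_0\psi+o(\sigma),
\end{equation}
with some constants $\kappa_\sigma$.
\end{lemma}

\begin{proof}
Let $\cX,\cY$ be the spaces of $\varGamma$-invariant functions of the H\"older
classes $C^{2,1/2}$ and $C^{0,1/2}$, and let $\cX_0\subset\cX$ consist of those
with mean value zero. By the Fredholm alternative and averaging over
$\varGamma$, the image of $\hat\Delta+\nu:\cX\to\cY$, for any $\nu\in\R$, is the
$L^2$-orthogonal complement of its kernel. Hence, by (B), $\hat\Delta+2\hat K$
is bijective between the subspaces of functions with mean value zero, and
\[
B:\R\times\cX_0\to\cY,\qquad B(t,x)=t+(\hat\Delta+2\hat K)x,
\]
is an isomorphism.

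For $\ve\in\R$ and $(t,x,u)\in\mathcal V=\R\times\cX_0\times\cX$, set
\[
\kappa=\hat K+t,\quad\gamma=(p-1)\kappa+\ve,\quad\mu=2\kappa+p\ve,\quad
N=\frac{\gamma e^{(1-p)u}-\ve}{p-1}.
\]
The metric $g=e^{2x}\hat g$ has $K=e^{-2x}(\hat K-\hat\Delta x)$ and
$\Delta=e^{-2x}\hat\Delta$. Thus (\ref{gam}) and (\ref{csc}) hold, with these
$\gamma$ and $\mu$, precisely at the zeros of the smooth mapping
$L:\R\times\mathcal V\to\cY\times\cY$ given by
\[
L=\Bigl(\hat\Delta x-\hat K+e^{2x}N,\ \
\hat\Delta u+\frac p2\,|du|_{\hat g}^2
-e^{2x}\,\frac{2N+p\ve-\mu e^{2u}}{2(p+1)}\Bigr).
\]
At $u=0$ one has $N=\kappa$ and $\partial N/\partial u=-\gamma$. The last
numerator therefore vanishes at $u=0$, and its $u$-derivative there is
$-2(\gamma+\mu)=-2(p+1)(\kappa+\ve)$. So $L(\ve,0)=0$, and the linearization is
triangular:
\[
\varPhi_\ve(t,x,u)=\bigl(B(t,x)-[(p-1)\hat K+\ve]u,\ \
(\hat\Delta+\hat K+\ve)u\bigr).
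\]
At $\ve_0=\lambda-\hat K$, by (A), its kernel is spanned by
$w=(\gamma_0B^{-1}\psi,\psi)$, and its image is $\cY\times\psi^\perp$. The image
does not contain $(d\varPhi_\ve/d\ve)w=(-\psi,\psi)$.

Lemma~\ref{crra} now provides a curve of zeros of $L$ with
$u_\sigma=\sigma\psi+o(\sigma)$. The functions $x_\sigma,u_\sigma$ are smooth by
Schauder regularity, since $L=0$ expresses their Laplacians as smooth functions
of $x,u,du$. Along the curve, $\gamma$ tends to $(p-1)\hat K+\ve_0=\gamma_0$.
For small $\sigma\ne0$ we thus have $\gamma\ne0$, by (C), and $u_\sigma$ is
nonconstant, which is case (b). Finally, (\ref{exp}) follows from $\phi=e^u$ and
$K=N$.
\end{proof}

\begin{lemma}\label{homo}
The metrics $g_\sigma$ represent uncountably many homothety types. If two such
curves start from $\hat g$ and correspond to different eigenvalues $\lambda$,
then no metric on one is homothetic to a metric on the other, for small nonzero
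values of both parameters.
\end{lemma}

\begin{proof}
Let $\mathrm A$ be the area of a metric and $K^\circ$ its Gaussian curvature
minus the mean value. Then $I=\mathrm A\int(K^\circ)^2$ and
$J=\mathrm A^2\int|dK|^2$ are homothety invariants. Along our curve $I$ is
continuous and vanishes only at $\sigma=0$, so its values fill an interval. By
(\ref{exp}), $K^\circ_\sigma/\sigma\to-\gamma_0\psi$ in $C^2$. Hence $J/I$ tends
to $\lambda$ times the area of $\hat g$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exis}, parts {\rm(i)} and {\rm(ii)}]
It suffices to verify (A)--(C).

On $S^2$ with $\hat K=1$, let $\varGamma$ be generated by the rotations about an
axis and the antipodal map. The invariant eigenfunctions are the multiples of
the even Legendre polynomials, with the simple eigenvalues $2l(2l+1)$, $l\ge0$.
None of these equals $2$, so that (A)--(C) hold for every positive one. The same
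applies to $\RP$ with its rotation group about an axis.

On the flat torus $\R^2/(2\pi\mathbb Z)^2$, with coordinates $y,z$, let
$\varGamma$ consist of the four maps $(y,z)\mapsto(\pm y,\pm z)$. The products
$\cos jy\cos kz$, for $j,k\ge0$, form an eigenbasis of the invariant functions.
We may thus take $\lambda=2$ and $\psi=\cos y\cos z$.

In genus greater than $1$, let $\hat K=-1$ and let $\varGamma$ be trivial. Any
simple positive eigenvalue $\lambda\ne p-2$ then satisfies (A)--(C). Denote by
$\lambda_1\le\lambda_2\le\dots$ the positive eigenvalues of $-\hat\Delta$,
repeated according to multiplicity, and define
\begin{equation}\label{opn}
\mathcal U=\{\,\lambda_1<\min(1,\lambda_2)\,\}.
\end{equation}
On $\mathcal U$ we can use $\lambda=\lambda_1$, for every $p\ge2$. The set
$\mathcal U$ is open, since eigenvalues depend continuously on the metric.

To see that $\mathcal U$ is nonempty, let $\ell_j$ be the least total length of
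a family of disjoint simple closed geodesics cutting $M$ into $j+1$ components,
with $\ell_j=\infty$ if there is none. By a theorem of Schoen, Wolpert and Yau
\cite{swy}, see also \cite[Chapter~8]{buser}, one has $\lambda_1\le C\ell_1$ and
$\lambda_2\ge\min(1,\ell_2)/C$, where $C>0$ depends only on the genus. Glue $M$
from pairs of pants so that one separating curve has a small length $\delta$ and
the other curves of the decomposition have length $1$. Any further simple closed
geodesic crosses one of these, and so, by the collar theorem
\cite[Theorem~4.1.1]{buser}, has length at least
$2\,\mathrm{arcsinh}(1/\sinh\frac12)>1$. Thus $\ell_1\le\delta$ and
$\ell_2\ge1$, and the surface lies in $\mathcal U$ when $\delta$ is small.
\end{proof}

\begin{remark}\label{torus}
For small $\sigma\ne0$, \emph{the above warped products over $T^2$ are not
Einstein, conformally flat or locally reducible}. Let $D$ be the Levi-Civita
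connection of $h=\phi_\sigma^2g_\sigma$. By (\ref{exp}), $Dd\phi_\sigma/\sigma$
tends to the flat Hessian of $\cos y\cos z$. Hence $Dd\phi_\sigma$ is
nondegenerate and indefinite at the point $(\pi/2,\pi/2)$.

We use two standard warped-product formulae \cite[Chapter~7]{oneill}. First, the
Ricci tensor of $\bar G$ restricted to $TM$ is $\Ric^h-p\phi^{-1}Dd\phi$. At our
point it is not a multiple of $h$, and so $\bar G$ is not Einstein. Secondly,
for $X$ tangent to $M$ and $V$ tangent to $\varPi$, the curvature endomorphism
$\bar R(X,V)$ corresponds, up to sign, to the bivector
$\phi^{-1}(D_XD\phi)\wedge V$. At our point the holonomy algebra therefore
contains all the bivectors $X\wedge V$. These generate $\mathfrak{so}(p+2)$,
which proves irreducibility. Finally, conformal flatness of $\bar G$ would make
the Cotton tensor of $g+\eta$ vanish. Formula (\ref{cot}), valid also for $u=0$,
would then give $dK=0$, contrary to (b).
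\end{remark}

\section{Constant Gaussian curvature}\label{cc}

It remains to prove Theorem~\ref{exis}(iii). Let $g$ be a metric with $K=-1$ on
a closed surface, and suppose that $\lambda_1<p-2$. By (\ref{opn}), this holds
on $\mathcal U$ for all $p\ge3$. Set $\ve=p-1$, so that (a) holds and
(\ref{yam}) becomes
\begin{equation}\label{eul}
\Delta f=af-cf^{q-1},\qquad\text{with }a=p(p-2)/4>0\text{ and }q=2+4/p.
\end{equation}
We need a nonconstant positive solution, for some constant $c$.

With the area measure normalized to have total mass $1$, consider the quotient
\[
\mathcal E(f)=\|f\|_{L^q}^{-2}\int(|df|^2+af^2).
\]
On a closed surface, the Sobolev space $W^{1,2}$ embeds compactly in every $L^m$
with $m<\infty$. Hence $\mathcal E$ has a nonzero minimizer $f$ in $W^{1,2}$,
and, replacing it by $|f|$, we may assume that $f\ge0$. It solves (\ref{eul})
weakly, with some $c>0$. By $L^m$ and Schauder estimates $f$ is of class $C^2$.
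It is then positive by the strong maximum principle, and consequently smooth.

For an eigenfunction $\psi$ with the eigenvalue $\lambda_1$ and $\int\psi^2=1$,
\[
\mathcal E(1+t\psi)=\frac{a+(\lambda_1+a)t^2}{1+(q-1)t^2+O(t^3)}
=a+[\lambda_1-(p-2)]\,t^2+O(t^3),
\]
as $(q-2)a=p-2$. Constants are therefore not minimizers. Thus $f$ is
nonconstant, and $g$ realizes (a) with $\phi=f^{2/p}$.

\end{document}
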